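\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{mathtools,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Embedded eigenvalues for NLS]{Embedded eigenvalues for nonlinear Schr\"odinger equations: supercritical powers, thresholds and excited states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the focusing equation $i\partial_tu+\Delta u+|u|^{p-1}u=0$ on $\R^d$, T.~Kim excluded non-threshold embedded eigenvalues at the ground state up to the energy-critical power. We extend this to every energy-supercritical power when $d\le6$, to every $p\ge2$ in all dimensions, and to all remaining powers outside a discrete set. We also show that the other two restrictions in Kim's theorem are necessary. For $d\ge2$, the thresholds are eigenvalues along a sequence $p\to1$. For $d\ge3$, the radial bound state with any sufficiently large number of nodes has a non-threshold embedded eigenvalue for some subcritical $p$.
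\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns standing waves $e^{i\mu t}Q$ of
\begin{equation*}
i\partial_tu+\Delta u+|u|^{p-1}u=0,\qquad x\in\R^d,\quad p>1,
\end{equation*}
where $Q$ is a real radial solution of
\begin{equation}\label{eq:Q}
-\Delta Q+\mu Q=|Q|^{p-1}Q .
\end{equation}
The linearized flow is generated by
\begin{equation*}
L_Q\coloneqq\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\quad
L_-\coloneqq-\Delta+\mu-|Q|^{p-1},\quad L_+\coloneqq-\Delta+\mu-p|Q|^{p-1},
\end{equation*}
acting in $L^2(\R^d;\C^2)$ with domain $H^2$. If $Q$ vanishes at infinity, the essential spectrum is $\{i\omega:\omega\in\R,\ |\omega|\ge\mu\}$.

Let $p_S\coloneqq1+\frac4{d-2}$, with $p_S=\infty$ for $d\le2$. For $p<p_S$ we take $\mu=1$ and write $Q_0$ for the positive ground state. If also $d\ge3$, we write $Q_k$ for the radial $H^1$ solution with exactly $k$ zeros and $Q_k(0)>0$, which is unique by \cite{Tang}. For $p\ge p_S$ we take $\mu=0$. The ground state is then the positive radial solution of
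\begin{equation*}
-\Delta W=W^p,\qquad W(0)=1,
\end{equation*}
and we put $H\coloneqq L_W$. For $p>p_S$ it decays like $r^{-2/(p-1)}$ \cite{JL}. It is the profile of the type II blow-up solutions in \cite{MRR}.

Whether $L_Q$ can have threshold or embedded eigenvalues is asked in \cite[questions (ii) and (iii)]{CGNT}, and the absence of embedded eigenvalues at ground states is conjectured in \cite{ES}. For $d=1$ this was proved in \cite{Per,KS} for $p\ge5$, and by Collot--Germain--Pacherie \cite{CGP} for general nonlinearities, thresholds included. In higher dimensions, results with computer assistance were obtained in \cite{MS,AS,ZLi,LY}. Kim \cite{Kim} then proved that $L_{Q_0}$ has no eigenvalue $i\omega$ with $|\omega|>1$, for all $d$ and $p<p_S$, and that $H$ has no nonzero imaginary eigenvalue for $p=p_S$.

That result has three restrictions: $p\le p_S$, the thresholds are left out, and the profile is the ground state. We examine each of them. The first theorem concerns the range of $p$. Set
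\begin{equation*}
p_*\coloneqq\min\Big\{2,\ 1+\frac4{d-2-\sqrt{d-2}}\Big\}\qquad(p_*\coloneqq2\text{ if }d=3).
\end{equation*}

\begin{thm}\label{thm:super}
Let $d\ge3$ and $p>p_S$.
\begin{enumerate}
\item If $p\ge p_*$, then $H$ has no eigenvalue $i\omega$ with $\omega\in\R\setminus\{0\}$. This covers every $p>p_S$ when $d\le6$.
\item If $d\ge7$, the same holds for $p\in(p_S,p_*)$ outside a set that has no accumulation point other than possibly $p_S$.
\end{enumerate}
\end{thm}

Together with \cite{Kim}, this settles the non-threshold problem at the ground state for all $p>1$ when $d\le6$, and for all $p\ge2$ in every dimension. We do not know whether the exceptional set in (2) is empty. The proof shows that any exceptional eigenfunction is radial.

The radial argument of \cite{Kim} uses that $L_+$ has one negative direction or, for $p=p_S$, the formula for $W$. For $p>p_S$ there is no such formula. Moreover $L_+$ has infinite Morse index below the Joseph--Lundgren exponent, hence for every $p>p_S$ when $d\le10$. Our proof does not use the Morse index.

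The other two restrictions cannot be removed. In particular, the threshold statement of \cite{CGP} is special to $d=1$.

\begin{thm}\label{thm:threshold}
Let $d\ge2$. There is a sequence of powers $p\to1$ for which $\pm i$ are eigenvalues of $L_{Q_0}$.
\end{thm}

\begin{thm}\label{thm:excited}
Let $d\ge3$ and $\eps>0$. For every sufficiently large $k$ there are $p\in(p_S-\eps,p_S)$ and $\omega_k>1$ such that $i\omega_k$ is an eigenvalue of $L_{Q_k}$. Moreover $\omega_k\to\infty$.
\end{thm}

Embedded eigenvalues disappear under generic perturbations of the potentials \cite{CPV}; see also the discussion in \cite{Cuc}. We know of no earlier non-threshold example for the pure power equation. Producing such an eigenvalue by tuning one parameter until two contributions cancel is familiar in physics \cite{FW}. Here the parameter is $p$.

\subsection{Notation}
We set
\begin{equation*}
N\coloneqq d-2,\qquad q\coloneqq p-1,\qquad m\coloneqq2/q,\qquad\beta\coloneqq m(N-m).
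\end{equation*}
From now on $r=|x|$ and $t=\log r$. A dot denotes $\partial_t$, and a prime denotes $\partial_r$ unless another variable is indicated. We write $[f,g]\coloneqq f\dot g-\dot fg$ and $|f|_1\coloneqq|f|+|\dot f|$. The relation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$.

\section{Fast solutions and continuation in a parameter}

By symmetry it suffices to consider $\omega>0$. If $Y_\ell$ is a spherical harmonic of degree $\ell$, then $(a,-ic)Y_\ell$ solves the eigenvalue equation with eigenvalue $i\omega$ exactly when $Z=(a,c)(r)$ solves
\begin{equation}\label{eq:sys}
L_+a=-\omega c,\qquad L_-c=-\omega a .
\end{equation}
Here $\Delta$ stands for $\partial_r^2+\frac{d-1}r\partial_r-\frac{\ell(\ell+N)}{r^2}$. The solutions $Z=r^\ell(Z_0+O(r^2))$ as $r\to0$ are called \emph{regular}, and they form a plane $\cR$. The Wronskian
\begin{equation*}
\cW(Z,\tilde Z)\coloneqq r^{d-1}(Z\cdot\tilde Z'-Z'\cdot\tilde Z)
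\end{equation*}
is constant and nondegenerate on solutions, and it vanishes on $\cR\times\cR$. Hence $Z\in\cR$ if and only if $\cW(Z,\cR)=0$.

To study infinity, put $y=r^{(d-1)/2}Z$. Then
\begin{equation}\label{eq:y}
y''=\omega\begin{pmatrix}0&1\\1&0\end{pmatrix}y+By,\qquad |B|\lesssim\mu+|Q|^q+r^{-2}.
\end{equation}
We use the following standard cone estimate. Let $D\coloneqq\operatorname{diag}\big(-1,1,\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)\big)$.

\begin{lem}\label{lem:cone}
There is $\eps_0>0$ with the following property. Let $Y=Y_1\,(1,\zeta)\in\C\times\C^3$ be a nonzero solution of $\partial_sY=(D+K(s))Y$ on $[0,S]$, where $|K|\le\eps_0$. If $|\zeta(S)|\le\frac14$, then $|\zeta|\le\frac14$ and $|Y_1(s)|\le e^{-s/2}|Y_1(0)|$ on $[0,S]$. Two such solutions satisfy $|\zeta(0)-\tilde\zeta(0)|\le e^{-S/2}$.
\end{lem}

\begin{proof}
Write $D=\operatorname{diag}(-1,D_*)$, where $D_*$ has nonnegative symmetric part. Then $\partial_s\zeta-(1+D_*)\zeta$ is a quadratic polynomial in $\zeta$ with coefficients $O(\eps_0)$. Thus $\partial_s|\zeta|>0$ on $|\zeta|=\frac14$. Inside this ball, $\partial_s|\zeta-\tilde\zeta|\ge\frac12|\zeta-\tilde\zeta|$ and $\partial_sY_1=(-1+O(\eps_0))Y_1$.
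\end{proof}

Suppose that $\kappa>0$ and $|B|+|\omega-\kappa^2|\ll\kappa^2$ on $[R,\infty)$. The lemma applies with $s=\kappa(r-R)$ and
\begin{equation}\label{eq:Y}
Y=(f_+-f_+'/\kappa,\ f_++f_+'/\kappa,\ f_-,\ f_-'/\kappa),\qquad f_\pm=y_1\pm y_2 .
\end{equation}
Letting $S\to\infty$ gives a solution $X$ of \eqref{eq:sys}, unique up to a factor, that stays in the cone. We call it the \emph{fast solution}. It decays exponentially together with its derivative. For real data we take $Y_1>0$, and then both components of $X$ are positive for $r\ge R$. The convergence as $S\to\infty$ is uniform. Hence $X$, normalized at $R$, is continuous under locally uniform convergence of $(\omega,B)$, and it depends holomorphically on holomorphic parameters. If $X$ is regular, then $i\omega$ is an eigenvalue.

If $\mu=0$ and $B=O(r^{-2})$, then \eqref{eq:y} has a basis asymptotic to
\begin{equation}\label{eq:basis}
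e^{-\sqrt\omega r}(1,1),\qquad e^{\sqrt\omega r}(1,1),\qquad e^{\pm i\sqrt\omega r}(1,-1),
\end{equation}
by Levinson's theorem; compare \cite[Lemma~2.1]{CGP} and \cite[Lemma~3.1]{Kim}. The first of these corresponds to $X$. In this case $i\omega$ is an eigenvalue in degree $\ell$ if and only if $X$ is regular.

We also need the usual Krein signature identity. Any family of solutions $Z(\omega)$ satisfies $\cW(Z,\partial_\omega Z)'=2r^{d-1}ac$. Suppose that $Z=X=(a,c)$ at some $\omega$, and that $\cW(Z,\partial_\omega Z)\to0$ as $r\to0$. Integrating from $0$ for $Z$ and from $\infty$ for $X$, we obtain at this $\omega$
\begin{equation}\label{eq:krein}
\partial_\omega\cW(X,Z)=2\int_0^\infty ac\,r^{d-1}dr=-\frac2\omega\int_0^\infty c\,L_-c\,r^{d-1}dr .
\end{equation}

Finally, let $\cQ$ be the class of smooth functions that locally satisfy
\begin{equation*}
|\partial^\alpha F|\le C^{|\alpha|+1}|\alpha|!\,\big(\log(e+|\alpha|)\big)^{|\alpha|}\quad\text{for all }\alpha .
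\end{equation*}
It contains the real analytic functions and is closed under composition and implicit functions. By the Denjoy--Carleman theorem, a germ in $\cQ$ with zero Taylor series vanishes. See \cite{Thi} for these facts.

\begin{lem}\label{lem:cont}
Let $J\subset I$ be intervals with $I$ open, and let $\cZ$ be a closed subset of $(0,\infty)_\omega\times I$. Assume the following.
\begin{enumerate}
\item[(a)] Near each of its points over $J$, the set $\cZ$ is the common zero set of finitely many functions in $\cQ$, one of which has nonzero $\omega$-derivative.
\item[(b)] The projection $S\subset I$ of the set of non-isolated points of $\cZ$ is closed in $I$.
\item[(c)] Some fiber of $\cZ$ over $J$ is empty.
\end{enumerate}
Then every point of $\cZ$ over $J$ is isolated in $\cZ$.
\end{lem}

\begin{proof}
Near a point over $J$, the set $\cZ$ lies on a graph $\omega=w(\cdot)$ of class $\cQ$. If the point is not isolated, all defining functions vanish identically on this graph. So $S\cap J$ is open and closed in $J$, and it is empty by (c).
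\end{proof}

\section{Energy-supercritical exclusion}\label{sec:super}

In this section $p>p_S$, $Q=W$ and $\gamma\coloneqq N-2m>0$. The functions $h\coloneqq-rW'/W>0$ and $z\coloneqq r^2W^q$ solve
\begin{equation}\label{eq:hz}
\dot h=h^2-Nh+z,\qquad\dot z=-qz(h-m).
\end{equation}
It is classical that $(h,z)\to(m,\beta)$ as $t\to\infty$ \cite{JL}. This equilibrium is a sink, with characteristic polynomial $\xi^2+\gamma\xi+q\beta$. The Pohozaev identity
\begin{equation*}
\Big(r^dW'^2+\tfrac2{p+1}r^dW^{p+1}+Nr^{d-1}WW'\Big)'=\big(\tfrac{2d}{p+1}-N\big)r^{d-1}W^{p+1}<0
\end{equation*}
gives
\begin{equation}\label{eq:poh}
\tfrac2{p+1}z<h(N-h),\qquad\text{and in particular}\quad0<h<N .
\end{equation}

For $s\ge0$, let $\varphi_s$ be the solution on $[s,\infty)$ of
\begin{equation}\label{eq:phi}
\varphi''+\frac{d-1}r\varphi'+pW^q\varphi=W,\qquad\varphi(s)=\varphi'(s)=0 .
\end{equation}
The key point is that $\varphi_s$ keeps its sign, even when all homogeneous solutions oscillate.

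\begin{lem}\label{lem:pos}
Assume that $p\ge2$, or that $h\le\frac{d-1}2$ for $r\ge s$. Then $\varphi_s\ge0$, and $\varphi_s$ and $\varphi_s'$ grow at most polynomially.
\end{lem}

\begin{proof}
We use two energies of Sonin--P\'olya type. If $p\ge2$, then \eqref{eq:phi} and \eqref{eq:poh} give
\begin{equation*}
\Big(2\varphi-\frac{\varphi'^2+pW^q\varphi^2}W\Big)'
=\frac{2(d-1)-h}{rW}\varphi'^2+\frac{p(p-2)h}rW^{p-2}\varphi^2\ge0 .
\end{equation*}
Hence $\varphi'^2+pW^q\varphi^2\le2W\varphi$, which proves both assertions.

In the second case, $x\coloneqq\varphi/W$ solves $x''+\frac{d-1-2h}rx'+qW^qx=1$. Therefore
\begin{equation*}
\big(2x-x'^2-qW^qx^2\big)'=\frac{2(d-1-2h)}rx'^2+\frac{q^2h}rW^qx^2\ge0,
\end{equation*}
and we conclude in the same way.
\end{proof}

\begin{lem}\label{lem:h}
If $\gamma^2\ge N$, that is, if $p\ge1+4/(N-\sqrt N)$, then $h<\frac{d-1}2$ everywhere.
\end{lem}

\begin{proof}
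Let $b\coloneqq\dot h+\gamma(h-m)$. By \eqref{eq:hz} and \eqref{eq:poh},
\begin{equation*}
\dot b=(h-m)(2\dot h-qz),\qquad2\dot h-qz<\Big(2-q-\frac4{p+1}\Big)z=-\frac{q^2}{p+1}z .
\end{equation*}
So $b$ decreases while $h>m$. Where $h=m$, \eqref{eq:poh} gives $b=z-\beta<q\beta/2=(N+\gamma)/2$. Hence $b<(N+\gamma)/2$ wherever $h\ge m$. At a first time with $h=\frac{d-1}2$ we would have $\dot h\ge0$, and so $b\ge\gamma(\gamma+1)/2$. This forces $\gamma^2<N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Write $X=(a,c)$. Both components are positive for large $r$.

\textbf{Step 1.} Let $\ell\ge1$. Here the argument of \cite{CGP}, in the form given in \cite{Kim}, works for every $p$. The function $\psi\coloneqq-W'>0$ satisfies $L_\pm\psi\ge0$, and \eqref{eq:sys} gives
\begin{align*}
-r^{d-1}\psi^2(a/\psi)'&=\int_r^\infty(\omega c\psi+aL_+\psi)\rho^{d-1}d\rho,\\
-r^{d-1}\psi^2(c/\psi)'&=\int_r^\infty(\omega a\psi+cL_-\psi)\rho^{d-1}d\rho .
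\end{align*}
To the right of a largest zero of $ac$, both quotients would be positive and decreasing, which is absurd. Thus $a,c>0$ on $(0,\infty)$. If $X$ were regular, the left sides would tend to $0$ as $r\to0$, whereas the right sides do not.

The proof of $a,c>0$ also applies when $p=p_S$, and when $Q=0$ with $\psi=r$. We use this in Section~\ref{sec:excited}.

\textbf{Step 2.} Let $\ell=0$, and let $s$ be as in Lemma~\ref{lem:pos}. We apply Green's formula on $(s,\infty)$ twice, using $L_-W=0$ and then $L_+\varphi_s=-W$. This gives
\begin{equation}\label{eq:main}
-s^{d-1}W^2\Big(\frac cW\Big)'(s)=\omega\int_s^\infty aW\,r^{d-1}dr=\omega^2\int_s^\infty c\,\varphi_s\,r^{d-1}dr .
\end{equation}
By \eqref{eq:phi}, $\varphi_s$ vanishes on no interval. Suppose that Lemma~\ref{lem:pos} applies for all $s\ge s_0$. Then \eqref{eq:main} rules out a largest zero of $c$ in $(s_0,\infty)$, so
\begin{equation}\label{eq:signs}
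c(s)>0\quad\text{and}\quad\int_s^\infty aW\,r^{d-1}dr>0\qquad(s>s_0).
\end{equation}
If $p\ge p_*$, Lemmas~\ref{lem:pos} and~\ref{lem:h} allow $s_0=0$. For regular $X$, the identity \eqref{eq:main} also holds at $s=0$. Its left side is then zero and its right side is positive. This contradiction proves (1).

\textbf{Step 3.} Let $\cZ$ be the set of $(\omega,p)\in(0,\infty)\times(p_S,\infty)$ for which $X$ is regular in degree $0$. We check condition (a) of Lemma~\ref{lem:cont}.

On a bounded interval of $r$, the profile $W$ is holomorphic in $p$ near any real $p_0>p_S$. A small complex neighborhood of the sink of \eqref{eq:hz}, defined by a quadratic Lyapunov function, is forward invariant for all complex $p$ near $p_0$. Hence $W^q=z/r^2$ is holomorphic in $p$ for every $r$, and is uniformly $O(r^{-2})$. It also follows that, for some $s_0$ and all real $p$ near $p_0$,
\begin{equation}\label{eq:s0}
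h\le\tfrac{d-1}2\qquad(r\ge s_0).
\end{equation}
Thus $\cZ$ is locally the common zero set of the analytic functions $\cW(X,Z_1)$ and $\cW(X,Z_2)$, where $Z_1,Z_2$ is a basis of $\cR$ with fixed values at $r=0$. At a given point of $\cZ$ we choose $Z_1=X$. By \eqref{eq:krein},
\begin{equation*}
\partial_\omega\cW(X,Z_1)=-\frac2\omega\int_0^\infty W^2\big|(c/W)'\big|^2r^{d-1}dr<0 .
\end{equation*}

\textbf{Step 4.} We show that $\cZ$ is compact over compact sets of $p$.

For the upper bound on $\omega$, let $\tilde Z=(\tilde a,\tilde c)$ be the regular solution with $\tilde Z(0)=(1,1)$. Since $W'\le0$, the quantity
\begin{equation*}
2\omega\tilde a\tilde c-\tilde a'^2-\tilde c'^2-W^q(p\tilde a^2+\tilde c^2)
\end{equation*}
is nondecreasing, and it starts at $2\omega-p-1$. If $X$ is regular, then $\cW(X,\tilde Z)=0$. So $\tilde Z$ has no growing component in \eqref{eq:basis}, and $\tilde Z\to0$ at infinity. Hence $\omega\le(p+1)/2$.

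For the lower bound, suppose that $(\omega_n,p_n)\in\cZ$ tends to $(0,p)$ with $p>p_S$. Then $p\le p_*$ by (1). Normalize $X=(a_n,c_n)$ by $|a_n(0)|+\omega_n|c_n(0)|=1$. Along a subsequence, $(a_n,\omega_nc_n)$ converges locally uniformly to a nonzero regular pair $(a,\alpha W)$ with $L_+a=-\alpha W$. Regularity gives $\int_0^\infty a_nWr^{d-1}dr=0$, where $W$ is the profile for $p_n$. Hence \eqref{eq:signs} and \eqref{eq:s0} yield
\begin{equation}\label{eq:limit}
\alpha\ge0,\qquad\int_0^saW\,r^{d-1}dr\le0\qquad(s>s_0).
\end{equation}
The function $x=a/W$ solves $\ddot x+(N-2h)\dot x+qzx=\alpha e^{2t}$. The coefficients converge to those of an exponentially stable equation, so
\begin{equation*}
e^{-2t}x\to\frac\alpha{4+2\gamma+q\beta}.
\end{equation*}
If $\alpha>0$, this contradicts \eqref{eq:limit}. The same limit shows that $\varphi_0>0$ for large $r$.

If $\alpha=0$, then $a$ has arbitrarily large simple zeros, because $\gamma^2\le N<q\beta$. At a large zero $s$ with $a'(s)<0$, Green's formula gives
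\begin{equation*}
\int_0^saW\,r^{d-1}dr=-s^{d-1}a'(s)\varphi_0(s)>0 .
\end{equation*}
This again contradicts \eqref{eq:limit}.

Compactness gives condition (b) of Lemma~\ref{lem:cont} with $I=J=(p_S,\infty)$, and (1) gives condition (c). So $\cZ$ is discrete, hence finite over compact sets of $p$. This proves (2).
\end{proof}

\section{Threshold eigenvalues at the ground state}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We use the Birman--Schwinger principle. Let $V_p\coloneqq Q_0^q$ and $\ell\ge2$. Complete the space of real pairs $(a,b)\in C_c^\infty(\R^d)^2$ of degree $\ell$ in the norm
\begin{equation*}
\|(a,b)\|^2\coloneqq\int|\nabla a|^2+|\nabla b|^2+(a-b)^2\ \ge\ \ell^2\int\frac{a^2+b^2}{r^2},
\end{equation*}
and set
\begin{equation*}
\Theta_\ell(p)\coloneqq\sup_{\|(a,b)\|=1}\int V_p\,(pa^2+b^2).
\end{equation*}
The supremum is attained, since $r^2V_p$ vanishes at $0$ and at $\infty$. Uniqueness and nondegeneracy \cite{Kwong,CGNT}, with the implicit function theorem, show that $Q_0\in C_0(\R^d)$ is continuous in $p$. Its exponential decay is locally uniform in $p$ by comparison. Hence $r^2V_p\in L^\infty$ and $\Theta_\ell(p)$ are continuous in $p$. For fixed $p$ we have $\Theta_\ell(p)\lesssim\ell^{-2}$.

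We claim that, for each $R$, $V_p(R)>\frac12$ once $p$ is close to $1$. Let $w\coloneqq Q_0/\|Q_0\|_2$. The Pohozaev identities give $\|\nabla w\|_2^2=dq/(4-Nq)\to0$, so $w\to0$ in $L^2_{\rm loc}$. Let $\chi$ be a cutoff that vanishes for $r\le R$ and equals $1$ for $r\ge2R$. Testing \eqref{eq:Q} with $\chi^2w$ gives
\begin{equation*}
\int(1-V_p)\chi^2w^2\le\int|\nabla\chi|^2w^2\to0 .
\end{equation*}
If $V_p(R)\le\frac12$ along a sequence, then $\|w\|_2\to0$ because $V_p$ is decreasing. This is absurd, and the claim follows. Taking $a=b=\chi_0(r/R)Y_\ell$ with $\chi_0\in C_c^\infty(0,1)$, we obtain $\liminf_{p\to1}\Theta_\ell(p)\gtrsim_\ell R^2$. Thus $\Theta_\ell(p)\to\infty$ as $p\to1$.

For large $\ell$, the equation $\Theta_\ell(p)=1$ therefore has a smallest root $p_\ell>1$, and $p_\ell\to1$. A maximizer for $p=p_\ell$ solves $L_+a=b$, $L_-b=a$, with $a-b\in L^2$. The function $a+b$ has degree $\ell$ and finite Dirichlet energy, and $-\Delta(a+b)=V_p(pa+b)$ decays exponentially. Hence $a+b=O(r^{2-d-\ell})$ at infinity. This is square integrable because $d+2\ell>4$. So $(a,\pm ib)\in H^2$ are eigenfunctions with eigenvalues $\pm i$.
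\end{proof}

\section{Embedded eigenvalues at excited states}\label{sec:excited}

In this section $d\ge3$, $\ell=1$ and $\nu\coloneqq d/2$. Until the last step we take $\mu=0$. Put $v\coloneqq r^mQ$ and $z\coloneqq|v|^q$, and multiply $Z$ by $r^{N/2}$ without changing notation. Then \eqref{eq:sys} becomes
\begin{equation}\label{eq:P}
\begin{gathered}
P_+a=-\omega e^{2t}c,\qquad P_-c=-\omega e^{2t}a,\\
P_+\coloneqq-\partial_t^2+\nu^2-pz,\qquad P_-\coloneqq-\partial_t^2+\nu^2-z,
\end{gathered}
\end{equation}
and $\cW(Z,\tilde Z)=[a,\tilde a]+[c,\tilde c]$.

Regularity of $X$ amounts to two real conditions. For $p$ slightly below $p_S$, the function $v$ is a slowly modulated antiperiodic wave. Antiperiodicity will let us meet one condition by moving $\omega$. The other involves a phase that turns rapidly with $p$. We begin with the exactly periodic problem.

\subsection{Periodic profiles}
Let $p=p_S$, so that $m=N/2$ and $\beta=N^2/4$. For $E>0$, let $v=v_E$ solve
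\begin{equation}\label{eq:fowler}
\ddot v=\beta v-|v|^qv,\qquad v(0)=0,\quad\dot v(0)=\sqrt{2E}.
\end{equation}
Then $v(t+T)=-v(t)$, where $T=T(E)$ is the first positive zero. The operator $P_+$ annihilates
\begin{equation*}
\psi_E\coloneqq e^{-t}(\dot v-mv)=r^{N/2}Q'\qquad\text{and}\qquad\psi_E^+\coloneqq\psi_E(-\,\cdot\,).
\end{equation*}
So its Floquet multipliers are $-e^{\mp T}$.

To make the dependence on $E$ explicit, write $v=\lambda^{1/q}\sin\tau$. Here $\lambda\coloneqq\max z$ is an increasing analytic coordinate on the half-line $E>0$. Conservation of energy gives
\begin{equation}\label{eq:tau}
\dot\tau=\sqrt{\lambda g(\tau)-\beta}>0,\qquad g(\tau)\coloneqq\frac2{p+1}\,\frac{1-|\sin\tau|^{p+1}}{\cos^2\tau}.
\end{equation}
The function $g$ is $C^2$, and it is increasing on $(0,\frac\pi2)$ by convexity of $s\mapsto s^{(p+1)/2}$. In the variable $\tau$, the coefficients of \eqref{eq:P} are holomorphic in $\lambda$.

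\begin{lem}\label{lem:Lambda}
The function $\Lambda(E)\coloneqq\sup\operatorname{spec}(\partial_t^2+z)$ is continuous and strictly increasing from $\beta$ to $\infty$.
\end{lem}

\begin{proof}
The number $\Lambda$ is the principal $T$-periodic eigenvalue, so it is continuous. Its eigenfunction $f>0$ is even about $0$ and $T/2$. Since $z$ increases on $[0,T/2]$, so does $f$. Integrating $\partial_t[v,f]=(\Lambda-\beta)vf$ gives
\begin{equation*}
(\Lambda-\beta)\int_0^{T/2}vf\,dt=\sqrt{2E}\,f(0).
\end{equation*}
Hence $\Lambda>\beta$, and $\Lambda\to\beta$ as $E\to0$. It also follows that $[v,f]<0$ on $(0,T/2)$, so $f/v$ decreases there.

With primes denoting $\partial_\tau$, we have
\begin{equation*}
\partial_t^2+z=\lambda\cA-\beta\partial_\tau^2,\qquad\cA\coloneqq g\partial_\tau^2+\tfrac12g'\partial_\tau+|\sin\tau|^q,\qquad\cA\sin\tau=0 .
\end{equation*}
On $(0,\frac\pi2)$ this gives
\begin{gather*}
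\cA f=g(f''+f)+\tfrac12g'\sin\tau\,(f/\sin\tau)'\le g(f''+f),\\
\lambda\cA f-\beta(f''+f)=(\Lambda-\beta)f>0 .
\end{gather*}
Since $\lambda g>\beta$, we get $f''+f>0$, and then $\lambda\cA f\ge(\Lambda-\beta)f$. Now use the same function of $\tau$ as a test function for $\tilde\lambda>\lambda$. This yields $\tilde\Lambda-\beta\ge(\tilde\lambda/\lambda)(\Lambda-\beta)$.
\end{proof}

Define $E_*$ by $\Lambda(E_*)=\nu^2$. The multipliers of $P_-$ are positive for $E\le E_*$, and equal $1$ at $E_*$. We fix $\eta>0$ so small that, for $|E-E_*|\le2\eta$, they are close to $1$ and the propagator of $P_-\phi=0$ from $t'$ to $t$ is $O(e^{|t-t'|/16})$.

For $0<E\le E_*+\eta$ we now construct a solution of \eqref{eq:P} that is asymptotic to the translation mode. Let $\psi_0\coloneqq\psi_E$, and define $\psi_j$ for $j\ge1$ by
\begin{equation*}
P_\mp\psi_j=-e^{2t}\psi_{j-1},\qquad\psi_j(t+T)=-e^{(2j-1)T}\psi_j(t),
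\end{equation*}
with $P_-$ for odd $j$ and $P_+$ for even $j$. The relevant monodromy matrix plus $e^{(2j-1)T}$ is invertible, with inverse bounded uniformly in $j$. So $\psi_j$ exists, is unique, and satisfies $|\psi_j|_1\le C^{j+1}|e^{(2j-1)t}|$. In the variable $\tau$, the same holds for complex $\lambda$ near a given real value. The series
\begin{equation*}
\Psi\coloneqq\Big(\sum_{j\text{ even}}\omega^j\psi_j,\ \sum_{j\text{ odd}}\omega^j\psi_j\Big)
\end{equation*}
thus converges near $t=-\infty$ and extends to a solution of \eqref{eq:P}. It is entire in $\omega$ and analytic in $\lambda$. As $t\to-\infty$,
\begin{equation}\label{eq:Psi}
\Psi=\big(\psi_E+O(e^{3t}),\ O(e^t)\big),
\end{equation}
and this expansion can be differentiated in $t$ and $\omega$. Translation by $T$ gives
\begin{equation}\label{eq:shift}
\Psi(t+T;\omega)=-e^{-T}\Psi(t;e^{2T}\omega),\qquad X(t+T;\omega)\in(0,\infty)\cdot X(t;e^{2T}\omega).
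\end{equation}

\begin{lem}\label{lem:good}
After decreasing $\eta$, the following holds for every $E\in(E_*,E_*+\eta)$. The solutions $X$ and $\Psi$ are linearly independent for all $\omega>0$, and $F\coloneqq\cW(\Psi,X)$ has an isolated zero $\omega_1>0$ at which it changes sign.
\end{lem}

\begin{proof}
\textbf{Step 1.} We show that, with a suitable local normalization, the Cauchy data of $X$ at $t=0$ are of class $\cQ$ in $(\omega,\lambda)$.

Define $Y$ as in \eqref{eq:Y}, now with $f_\pm=a\pm c$, with $t$-derivatives, and with $\kappa=\sqrt\omega e^t$. Then $\dot Y=(\kappa D+O(1))Y$ where $|\kappa|\ge1$. Let $(\omega,\lambda)$ be complex and within $\eps_1/n$ of a fixed compact real set. By \eqref{eq:tau}, $|\operatorname{Im}t(\tau)|\lesssim\eps_1$ and $\operatorname{Re}t(\tau)\gtrsim\tau$ for $0\le\tau\le n$. So for small $\eps_1$ and large $\tau_0$, Lemma~\ref{lem:cone} applies on $[\tau_0,n]$ with $ds=|\kappa\,\partial_\tau t|\,d\tau$.

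Let $\zeta_n$ be the value at $\tau_0$ of the solution with $\zeta=0$ at $\tau=n$. It is holomorphic on the $\eps_1/n$-neighborhood. On the common domain, $|\zeta_{n+1}-\zeta_n|\le\exp(-\eps_2e^{\eps_2n})$ for some $\eps_2>0$. For real parameters, $\zeta_\infty=\lim\zeta_n$ corresponds to $X$. Cauchy's estimates give
\begin{equation*}
|\partial^\alpha\zeta_\infty|\lesssim|\alpha|!\sum_n(Cn)^{|\alpha|}\exp(-\eps_2e^{\eps_2n})\le\tilde C^{|\alpha|+1}|\alpha|!\big(\log(e+|\alpha|)\big)^{|\alpha|},
\end{equation*}
where we split the sum at a large multiple of $\log(e+|\alpha|)$. The propagator from $\tau_0$ to $0$ is analytic in the parameters, so the assertion follows.

\textbf{Step 2.} We show that $X$ and $\Psi$ are independent for small $E$. Suppose that they are dependent along a sequence $E\to0$. Translate $t$ so that $\omega=1$. Along a subsequence, $z$ converges locally uniformly, either to $0$ or to the potential of a rescaled critical ground state. So $X=(a,c)$ converges to a fast solution with positive components, by Step~1 of the proof of Theorem~\ref{thm:super}.

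We have $T\to\infty$, while the integral of $z$ over a period stays bounded. Hence $\int_t^0z\le C+o(1)|t|$. Gronwall's inequality for $\nu^2|X|^2+|\dot X|^2$ gives
\begin{equation}\label{eq:Xgrowth}
|a|\lesssim e^{(\nu+1/2)|t|}\qquad(t\le0).
\end{equation}
Let $\phi>0$ be the Floquet solution of $P_-\phi=0$ that decays at $-\infty$, with $\phi(0)=1$. The periodic function $\xi\coloneqq\dot\phi/\phi$ solves $\dot\xi=\nu^2-z-\xi^2$. Looking at its extrema gives $|\xi|\le\nu$. In the same way $|\dot f/f|\le\sqrt\Lambda$, for $f$ as in Lemma~\ref{lem:Lambda}. Since $\partial_t[f,\phi]=(\nu^2-\Lambda)f\phi>0$, we have $\xi>\dot f/f$, and so $\nu+\xi\ge\frac12$ for small $E$. Integrating
\begin{equation*}
\partial_t\log(\nu+\xi)=\nu-\xi-\frac z{\nu+\xi}
\end{equation*}
now yields $\phi\lesssim e^{-(\nu-1/2)|t|}$ for $t\le0$. Also $\phi\le e^{\nu t}$ for $t\ge0$.

By \eqref{eq:Psi}, $[\phi,c]$ vanishes at $\pm\infty$, so $\int_\R e^{2t}\phi a\,dt=0$. The bounds on $\phi$, \eqref{eq:Xgrowth} and the uniform decay of $X$ at $+\infty$ allow dominated convergence along a subsequence. The limiting integrand is positive, which is a contradiction.

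\textbf{Step 3.} Let $\cZ$ be the set of $(\omega,E)$ where $X$ and $\Psi$ are dependent. It is defined by the vanishing of the $2\times2$ minors of their Cauchy data, and of $F$. At a point of $\cZ$ with $E\le E_*$, the identity \eqref{eq:krein} applies by \eqref{eq:Psi}. It shows that $\partial_\omega F$ is a nonzero multiple of
\begin{equation}\label{eq:form}
\int_\R cP_-c\,dt=\int_\R f^2|\partial_t(c/f)|^2+(\nu^2-\Lambda)c^2\,dt>0 .
\end{equation}
By \eqref{eq:shift}, $\cZ$ is invariant under $\omega\mapsto e^{2T}\omega$. So we may always take $\omega\in[1,e^{2T}]$, which gives condition (b) of Lemma~\ref{lem:cont}. That lemma, with $J=(0,E_*]$, shows that all points of $\cZ$ over $E_*$ are isolated. By compactness, $\cZ$ has no point over $(E_*,E_*+\eta)$ if $\eta$ is small.

\textbf{Step 4.} We show that $F(\cdot,E_*)\not\equiv0$. Normalize $X$ by the first asymptotic in \eqref{eq:basis}. The Volterra equation at infinity for $e^{\sqrt\omega r}y$ has a kernel bounded by $C|B|/|\sqrt\omega|$ whenever $\operatorname{Re}\sqrt\omega\ge|\operatorname{Im}\sqrt\omega|$. Hence $X$ is holomorphic for $\operatorname{Re}\omega>0$ and continuous up to $i\R\setminus\{0\}$.

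Suppose that $F\equiv0$, and let $\omega\in i(0,\infty)$. The reflection $S(a,c)\coloneqq(a,-c)$ exchanges the systems for $\pm\omega$, and $S\Psi(-\omega)=\Psi(\omega)$. Thus $\Psi(\omega)$ is $\cW$-orthogonal to both $X(\omega)$ and $SX(-\omega)$. These are independent and decay exponentially in $r$, so they span a plane on which $\cW$ vanishes. Therefore $\Psi(\omega)$ lies in this plane and decays.

Let $(a,c)=\Psi(\omega)$ and $(\tilde a,\tilde c)=\Psi(\tilde\omega)$ for distinct $\omega,\tilde\omega\in i(0,\infty)$. Then
\begin{equation*}
\partial_t[a,\tilde a]=e^{2t}(\tilde\omega a\tilde c-\omega c\tilde a),\qquad
\partial_t[c,\tilde c]=e^{2t}(\tilde\omega c\tilde a-\omega a\tilde c).
\end{equation*}
Both brackets vanish at $\pm\infty$, by the decay and \eqref{eq:Psi}. Hence $\int e^{2t}a\tilde c=0$, that is, $\int\tilde cP_-c=0$. The real functions $ic$ thus form an uncountable family of nonzero elements of $H^1(\R)$, orthogonal for the inner product \eqref{eq:form}. This contradicts separability.

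By continuity, $F(\cdot,E)\not\equiv0$ for $E$ near $E_*$. This function is analytic, and it takes both signs by \eqref{eq:shift}. So it has a zero of odd order.
\end{proof}

\subsection{Slightly subcritical powers}

\begin{proof}[Proof of Theorem~\ref{thm:excited}]
We parametrize $p<p_S$ by the small number $\delta\coloneqq2m-N>0$. Let $U$ be the radial solution of $-\Delta U=|U|^qU$ with $U(0)=1$. Then $v=r^mU$ solves $\ddot v-\delta\dot v=\beta v-|v|^qv$, and
\begin{equation*}
\cE\coloneqq\frac{\dot v^2}2-\frac{\beta v^2}2+\frac{|v|^{p+1}}{p+1}\qquad\text{satisfies}\qquad\dot\cE=\delta\dot v^2,\quad\cE(-\infty)=0 .
\end{equation*}
As is classical for $p<p_S$, the function $v$ has infinitely many zeros $t_1<t_2<\cdots$. They are simple, and so they are continuous in $\delta$.

\textbf{Step 1.} We describe the slow drift of $\cE$. Fix a small $v_0>0$, and let $t_0$ be the first time at which $v=v_0$. Then $pz\le1$ for $t\le t_0$.

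Since $\cE>0$, the function $|v|$ rises to a single maximum between consecutive zeros. Along the way $d\cE=\delta|\dot v||dv|$, and $|\dot v|\ge\sqrt{2\cE}$ where $|v|\le v_0$. For bounded $\cE$, each passage through $\{|v|\ge v_0\}$ takes time $\sim1$, by comparison with the equation in \eqref{eq:fowler}. Hence $\cE(t_0)\sim\cE(t_1)\sim\delta$, and as long as $\cE\le E_*+1$,
\begin{equation*}
\cE(t_{j+1})-\cE(t_j)=\delta\big(\cI(\cE(t_j))+o(1)\big),\qquad1\lesssim t_j-t_{j-1}\lesssim(j\delta)^{-1/2}
\end{equation*}
for $j\ge1$, uniformly as $\delta\to0$. Here $\cI(E)\coloneqq\int_0^T\dot v_E^2\,dt$ extends to a positive continuous function on $[0,\infty)$. Define $\mathsf e(s)$ by $\int_0^{\mathsf e(s)}dE/\cI(E)=s$. Summing over $j$, we find
\begin{equation}\label{eq:drift}
\cE(t_n)\to\mathsf e(s)\qquad\text{for }\delta=s/n,\ n\to\infty,
\end{equation}
locally uniformly where $0<\mathsf e(s)<E_*+1$. For fixed $0\le E'<E''\le E_*+1$ and small $\delta$, we also find
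\begin{equation}\label{eq:length}
\frac{E''-E'}\delta\lesssim\big|\{t\ge t_0:E'\le\cE\le E''\}\big|\lesssim\frac{\sqrt{E''}-\sqrt{E'}}\delta .
\end{equation}

On intervals of fixed length in this range, $v$ is $o(1)$-close either to a translate of $v_E$ with $E=\cE+o(1)$, or to a zero-energy solution of the equation in \eqref{eq:fowler}. For the latter, $P_-\ge\nu^2-\beta$. Thus the following hold for fixed $E'$ and small $\delta$, with constants depending on $E'$.
\begin{enumerate}
\item[(a)] If $E'<E_*$, then $P_-$ is uniformly coercive on $H^1_0(\{\cE<E'\})$.
\item[(b)] If $E'>E_*$, then every solution of $P_-\phi=0$ vanishes in each interval of a fixed large length inside $\{E'\le\cE\le E_*+\eta\}$.
\item[(c)] The propagator of $P_-$ is $O(e^{|t-t'|/8})$ on $\{|\cE-E_*|\le\eta\}$. If $E'>0$, that of $P_+$ is $O(e^{9|t-t'|/8})$ on $\{E'\le\cE\le E_*+\eta\}$.
\end{enumerate}
Indeed, (a) follows from Lemma~\ref{lem:Lambda} and the IMS localization formula on long intervals. Statement (b) follows from Lemma~\ref{lem:Lambda} and Sturm's theorem. For (c), multiply the periodic bounds over consecutive intervals of a fixed large length.

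\textbf{Step 2.} We find a rapidly turning phase. Let $\phi$ be the regular solution of $P_-\phi=0$ that is positive near $-\infty$. For $\delta=s/n$, let $\theta_n(s)$ be its Pr\"ufer angle at $t_n$, so that $(\phi,\dot\phi)(t_n)$ is a positive multiple of $(\sin\theta_n,\cos\theta_n)$. This angle is continuous in $s$. Up to $O(1)$, it equals $\pi$ times the number of zeros of $\phi$ before $t_n$.

Choose $s'<s''$ with $\mathsf e(s')=E_*+\eta'$ and $\mathsf e(s'')=E_*+\eta/2$, where $\eta'>0$. By (b) and \eqref{eq:length}, $\theta_n(s'')\gtrsim n$, independently of $\eta'$. By (a), $\phi$ has at most one zero in $\{\cE<E_*-\eta'\}$. Its zeros are uniformly separated, so $\theta_n(s')\lesssim\eta'n$ for large $n$. For small $\eta'$ we obtain $\theta_n(s'')-\theta_n(s')\gtrsim n$.

Divide $[s',s'']$ into $\lfloor\sqrt n\rfloor$ equal intervals. On one of them, say $J_n$, the range of $\theta_n$ has length tending to infinity. Along a subsequence, $J_n$ shrinks to a point $s_1$, and $E\coloneqq\mathsf e(s_1)\in(E_*,E_*+\eta)$.

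From now on $s\in J_n$. We rescale $U$, and change its sign if necessary, so that $t_n=0$ and $\dot v(0)>0$. By \eqref{eq:drift}, $v\to v_E$ in $C^1_{\rm loc}(\R)$, uniformly in $s\in J_n$. We call \eqref{eq:P} with $v=v_E$ the \emph{limit system}.

\textbf{Step 3.} We claim that, for $\omega\ge0$ bounded, every regular solution with bounded Cauchy data at $t=0$ satisfies
\begin{equation}\label{eq:apriori}
|a|_1\lesssim e^{5|t|/4},\qquad|c|_1\lesssim e^{|t|/8}\qquad(t\le0),
\end{equation}
uniformly in $n$. Let $\Sigma\coloneqq\{t\ge t_0:\cE\le E_0\}$, and put
\begin{equation*}
\varrho(t)\coloneqq\exp\big(\tfrac98|t|+C_1|\Sigma\cap(t,0)|\big),
\end{equation*}
where $C_1$ bounds the matrix of the first order system for $P_+$. By (c), the propagator of $P_+$ from $t'$ to $t$ is $O(\varrho(t)/\varrho(t'))$ for $t_0\le t\le t'\le0$. By \eqref{eq:length}, $|\Sigma|\lesssim\sqrt{E_0}/\delta$ and $\operatorname{dist}(\Sigma,0)\gtrsim1/\delta$. We fix $E_0>0$ so small that $\varrho\le e^{5|t|/4}$.

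For fixed large $M$, consider the finite quantities
\begin{equation*}
A\coloneqq\sup_{t\le-M}|a|_1/\varrho,\qquad\Gamma\coloneqq\sup_{t\le-M}e^{-|t|/8}|c|_1 .
\end{equation*}
We estimate $a$ on $[t_0,-M]$ by Duhamel's formula. For $t\le t_0$ the potential of $P_+$ is at least $1$, so the maximum principle gives
\begin{equation*}
|a|_1\lesssim|a(t_0)|+\sup_{t\le t_0}e^{2t}|c|.
\end{equation*}
Let $\cE(t_*)=E_*-\eta$. We estimate $c$ on $[t_*,-M]$ by Duhamel's formula and (c). On $(-\infty,t_*]$, we subtract from $c$ a cutoff times $c(t_*)$ and use (a). This gives
\begin{equation*}
\|c\|_{H^2(-\infty,t_*)}\lesssim|c(t_*)|+\|e^{2t}a\|_{L^2(-\infty,t_*)} .
\end{equation*}
Altogether, with a constant independent of $M$ and of large $n$,
\begin{equation}\label{eq:AG}
A+\Gamma\lesssim e^{-9M/8}|a|_1(-M)+e^{-M/8}|c|_1(-M)+e^{-M/2}(A+\Gamma).
\end{equation}
Absorbing the last term proves \eqref{eq:apriori}.

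Let $\psi\coloneqq r^{N/2}U'=e^{-(1+\delta/2)t}(\dot v-mv)$, and normalize $\phi$ to have data $(\sin\theta_n,\cos\theta_n)$ at $0$. Then $(\psi,\phi)$ is a regular solution for $\omega=0$, so it also satisfies \eqref{eq:apriori}. We have
\begin{equation}\label{eq:brackets}
\partial_t[\psi,a]=\omega e^{2t}\psi c,\qquad\partial_t[\phi,c]=\omega e^{2t}\phi a .
\end{equation}
Integrating from $-\infty$, we obtain for the regular solutions above
\begin{equation}\label{eq:small}
\big|[\psi,a]\big|+\big|[\phi,c]\big|\lesssim e^{5t/8}\qquad(t\le0).
\end{equation}

\textbf{Step 4.} We identify the limit of the regular plane. Solutions are now identified with their Cauchy data at $t=0$.

In the limit system, let $\phi_\theta$ solve $P_-\phi_\theta=0$ with data $(\sin\theta,\cos\theta)$. Duhamel's formula alone gives \eqref{eq:AG} with $\varrho=e^{9|t|/8}$ for \emph{every} solution, first with suprema over bounded intervals. So \eqref{eq:apriori} holds, and by \eqref{eq:brackets} the limits
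\begin{equation*}
\sA Z\coloneqq\lim_{t\to-\infty}[\psi_E,a],\qquad\sC_\theta Z\coloneqq\lim_{t\to-\infty}[\phi_\theta,c]
\end{equation*}
exist. They are continuous in $\omega$, and $\sC_\theta=\cos\theta\,\sC_0+\sin\theta\,\sC_{\pi/2}$. By \eqref{eq:Psi}, $\sA=\cW(\Psi,\cdot)$, and all these functionals annihilate $\Psi$.

The functionals $\sA,\sC_0,\sC_{\pi/2}$ are linearly independent. To see this, take the three solutions that have at $t=-M$ the Cauchy data of $(\psi_E^+,0)$, $(0,\phi_0)$ and $(0,\phi_{\pi/2})$. By \eqref{eq:AG}, they satisfy \eqref{eq:apriori} for $t\le-M$, uniformly in $M$. So the values of the functionals differ by $O(e^{-5M/8})$ from the brackets at $-M$, which form a fixed invertible matrix. The common kernel of the three functionals is therefore $\R\Psi$.

Let $\Pi_n$ be the orthogonal projection of $\R^4$ onto the regular plane of $U$. Passing to the limit along subsequences in \eqref{eq:small}, and then letting $t\to-\infty$, we obtain
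\begin{equation}\label{eq:plane}
(\sA,\sC_{\theta_n(s)})\,\Pi_n\to0,
\end{equation}
uniformly for $s\in J_n$ and bounded $\omega$. Hence, for large $n$, the map $(\sA,\sC_{\theta_n(s)})$ is an isomorphism from $\ker\Pi_n$ onto $\R^2$. Let $X_n$ be the fast solution for $U$, with unit data. It is regular if and only if
\begin{equation*}
G_n(\omega,s)\coloneqq(\sA,\sC_{\theta_n(s)})(1-\Pi_n)X_n=0 .
\end{equation*}
The quantity $\frac12U'^2+\frac1{p+1}|U|^{p+1}$ is nonincreasing in $r$. At a large fixed radius it is small for all large $n$, since $v\to v_E$. So $U$ is uniformly small beyond that radius, and $X_n$ converges to the fast solution $X$ of the limit system. With \eqref{eq:plane}, this gives
\begin{equation}\label{eq:G}
G_n(\omega,s)=\big(\sA X,\ \sC_{\theta_n(s)}X\big)+o(1).
\end{equation}

Take $\omega_1$ from Lemma~\ref{lem:good}. There $\sA X=0$ and $X\notin\R\Psi$, so $\sC_{\bar\theta}X>0$ for some $\bar\theta$. Choose a short interval $[\omega',\omega'']$ around $\omega_1$ on which $\sC_{\bar\theta}X>0$, and at whose ends $\sA X$ has opposite strict signs. By Step~2, there is an interval $J_n'\subset J_n$ at whose ends $\theta_n$ equals $\bar\theta$ and $\bar\theta+\pi$ modulo $2\pi$.

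We now fix $n$ so large that $p>p_S-\eps$ on $J_n$ and the error in \eqref{eq:G} does not affect these signs. Then each component of $G_n$ has opposite strict signs on one pair of opposite sides of the rectangle $[\omega',\omega'']\times J_n'$.

\textbf{Step 5.} It remains to replace $U$ by a bound state. We use \cite[Theorem~2]{Tang}: for $d\ge3$ and $1<p<p_S$, the values $\alpha_k(p)\coloneqq Q_k(0)$ increase to infinity. Moreover, the radial solution of \eqref{eq:Q} with $\mu=1$ and initial value $\alpha\in(\alpha_{k-1},\alpha_k)$ has exactly $k$ zeros, and then oscillates about $1$ or $-1$.

For such a solution the nonincreasing energy
\begin{equation}\label{eq:energy}
\tfrac12Q'^2-\tfrac\mu2Q^2+\tfrac1{p+1}|Q|^{p+1}
\end{equation}
becomes negative, after which no zero can occur. So its number of zeros is locally constant in $(\alpha,p)$, and $\alpha_k$ is continuous in $p$ for $k\ge1$. By Dini's theorem, $\alpha_k\to\infty$ uniformly for $s\in J_n'$.

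Rescale $\pm Q_k$ so that its value at the origin is $U(0)$. The rescaled function solves \eqref{eq:Q} with $\mu=\mu_k(s)=(|U(0)|/\alpha_k)^q\to0$. It converges to $U$ in $C^1_{\rm loc}$, and it is uniformly small for large $r$ by the monotonicity of \eqref{eq:energy}. Hence its regular plane and its fast solution converge to those of $U$, uniformly on the rectangle.

Define $G_{n,k}$ like $G_n$, using this plane and this fast solution. For large $k$, it is continuous, has the same signs on the sides of the rectangle, and vanishes only where the fast solution is regular. The Poincar\'e--Miranda theorem provides a zero $(\omega,s)$. Undoing the scaling, $L_{Q_k}$ has an exponentially decaying eigenfunction with eigenvalue $i\omega_k$, where $\omega_k=\omega/\mu_k(s)\to\infty$.
\end{proof}

\end{document}
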